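\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\def\Spec{{\rm Spec}}
\def\Bl{{\rm Bl}}
\def\hgt{{\rm ht}}
\def\trdeg{{\rm tr.deg.}}
\def\sing{{\rm sing}}
\def\bfQ{{\bf Q}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calO{{\mathcal O}}
\def\gta{{\mathfrak a}}
\def\gtb{{\mathfrak b}}
\def\gtc{{\mathfrak c}}
\def\gtd{{\mathfrak d}}
\def\gtp{{\mathfrak p}}
\def\gtq{{\mathfrak q}}
\def\hatA{{\widehat A}}
\def\hatX{{\widehat X}}
\def\hatY{{\widehat Y}}

\newtheorem{theorsect}{Theorem}[section]
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remsect}[theorsect]{Remark}

\begin{document}

\title[Desingularization by truncation of equations]{Desingularization of quasi-excellent $\bfQ$-schemes by truncation of equations}
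\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin deduced semi-strict embedded resolution of singularities for noetherian quasi-excellent $\bfQ$-schemes from
the case of algebraic varieties. We give a short and elementary proof of this reduction. Over a complete local ring,
one preliminary blow up allows us to algebraize a scheme and a divisor simultaneously, chart by chart, by truncating
their equations. We need neither Elkik's theorem nor an induction on the dimension.
\end{abstract}

\keywords{Resolution of singularities, quasi-excellent schemes, algebraization}

\maketitle

\section{Introduction}

Let $X$ be a noetherian scheme and $Z$ a closed subscheme with ideal $\calI$. We call a point $\xi\in X$ {\em good}
for the pair $(X,\calI)$ if $\calO_{X,\xi}$ is regular and $\calI_\xi$ is generated by a monomial, possibly $1$, in a
regular system of parameters. The remaining points form the {\em bad locus} $\Sigma(X,\calI)$. A {\em resolution} of
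the pair is a blow up $X'\to X$ with center in the bad locus such that $(X',\calI\calO_{X'})$ has no bad points. Thus
$X'$ is regular, the preimage of $Z$ is a divisor whose support has simple normal crossings (snc), and nothing is
changed where this was already so. When $Z$ is empty, we speak of a {\em desingularization} of $X$.

Hironaka \cite{Hir} resolved the singularities of integral schemes of finite type over local quasi-excellent
$\bfQ$-algebras. Grothendieck showed in \cite[7.9.5]{EGA} that quasi-excellence is necessary for resolution, and
expected it to be sufficient. In characteristic zero this was established by Temkin \cite{Tem08}, who started from the
case of varieties alone. His proof passes through formal and rigid geometry and rests on Elkik's algebraization theorem
\cite{Elk}. That theorem does not algebraize divisors, so $Z$ is treated by a separate and rather long induction on the
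dimension, see \cite[\S4]{Tem08}.

Later proofs obtain stronger statements with more machinery. The functorial theorems of \cite{Tem12} and \cite{Tem18}
again use Elkik's theorem. Another approach descends canonical weighted centers from complete local rings and spreads
them out, see McQuillan \cite{McQ}, Temkin \cite{Tem25} and, in the presence of a boundary, W{\l}odarczyk \cite{Wl}.
It produces stacks, and one returns to regular schemes by destackification or toric resolution.

The aim of this paper is to show that the passage from varieties to quasi-excellent schemes needs only standard
commutative algebra and one application of Newton's method. As in \cite{Tem08}, the resolution is a single blow up,
and we claim neither functoriality nor a factorization into blow ups with regular centers.

\subsection{Overview of the paper}
We will prove the following result, which is \cite[Theorem 1.1]{Tem08}. Condition (iii) is called there semi-strict
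embedded resolution of singularities; the definitions are compared in remark \ref{defrem}.

\begin{theorsect}\label{mainth}
For a noetherian $\bfQ$-scheme $S$ the following are equivalent:

(i) $S$ is quasi-excellent;

(ii) every integral $S$-scheme $X$ of finite type has a desingularization;

(iii) for every integral $S$-scheme $X$ of finite type and every ideal $\calI\subset\calO_X$, the pair $(X,\calI)$ has
a resolution.
\end{theorsect}

In \S\ref{blowch} we recall the case of varieties and prove two lemmas, on completion and on patching. The main work
is done in \S\ref{powerch}, where $X$ is of finite type over $k[[t_1,\dots,t_m]]$ and all bad points lie in the closed
fiber $V$. In \S\ref{mainch} the general case is reduced to this one by noetherian induction.

The key point of \S\ref{powerch} is that $X$ itself does not have to be algebraized, since we are free to blow up
anything inside $V$. Locally on $X\setminus V$, the scheme is given by equations $f_i$, the components of $Z$ are
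given by further equations $z_j$, and a single maximal minor of the Jacobian matrix of the whole system $(f,z)$ is
invertible. After one blow up with center in $V$, such a description holds on the entire complement of $V$ in each
affine chart. Newton's method then shows that truncating $(f,z)$ to polynomials amounts to a formal change of
coordinates. So the chart and its divisor are algebraized together, and the embedded case needs no separate argument.

The noetherian induction of \S\ref{mainch} and the patching argument of lemma \ref{patchlem} are taken from
\cite[2.3.4 and 3.4.1]{Tem08}, as is the general plan of comparing a scheme with a variety through a common
completion. Lemma \ref{jaclem} is a Jacobian criterion of the kind due to Nagata. Lemma \ref{newtonlem} is a form of
Tougeron's implicit function theorem \cite{Tou}; its use for algebraizing complete intersections is classical and also
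underlies \cite{Elk}. Extending a covering of the generic fiber by means of a blow up is a device from Raynaud's theory
\cite{Ray}. We include proofs of all these steps.

What seems to be new is the combination of the last two devices, applied to a scheme and a divisor at once. Trushin
\cite{Tru} algebraized affine rig-smooth formal schemes with a rig-smooth subscheme, and the analog for snc divisors is
mentioned as unknown in \cite[\S1.2.1]{Tem18}. We obtain it only locally after a blow up, which is enough for
resolution.

\subsection{Terminology and notation}
All rings and schemes are noetherian and defined over $\bfQ$. A {\em variety} is a scheme of finite type over a field.
Given a pair $(X,\calI)$ and a morphism $Y\to X$, we abbreviate $(Y,\calI\calO_Y)$ to $(Y,\calI)$. For $T\subset X$, a
blow up of $Y$ is {\em $T$-supported} if its center lies over $T$. A center may contain irreducible components, which
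then disappear.

A morphism is {\em regular} if it is flat with geometrically regular fibers. A scheme is {\em quasi-excellent} if the
completion homomorphisms of its local rings are regular and all schemes of finite type over it have open regular loci.
Fields and complete local rings are quasi-excellent, and the property passes to localizations and to schemes of finite
type. If $A$ is quasi-excellent and $\hatA$ is its completion along any ideal, then $A\to\hatA$ is regular. For these
facts see \cite[7.8.3]{EGA} and \cite[Tag 0AH2]{St}.

\section{Blow ups and resolutions of pairs}\label{blowch}

\subsection{Blow ups and the bad locus}
We use three standard properties of blow ups; for the first two see \cite[Tags 0805, 080A, 080B]{St}.

(B1) Blowing up commutes with flat base change.

(B2) For a closed set $T$, a composition of $T$-supported blow ups is a $T$-supported blow up. Blowing up a product of
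two ideals is the same as blowing up one of them and then the pullback of the other.

(B3) Let $Y\to X$ be an open immersion or a base change of a localization $\Spec(\calO_{S,s})\to S$, and let
$T\subset X$ be closed. Then any $T$-supported blow up of $Y$ extends to a $T$-supported blow up of $X$. Indeed, one
blows up the schematic closure of the center.

\begin{lem}\label{badlem}
Let $(X,\calI)$ be a pair.

(i) $\Sigma(X,\calI)\subset\Sigma(X,\calI\calJ)$ for any ideal $\calJ$.

(ii) If $Y\to X$ is regular, then any point of $Y$ over a good point is good.

(iii) If $X$ is quasi-excellent, then $\Sigma(X,\calI)$ is closed.
\end{lem}
\begin{proof}
A factor of an invertible ideal is invertible, and a regular local ring is factorial. This gives (i).

Let $\xi$ be a good point, with $\calI_\xi$ generated by a monomial in regular parameters $z_1,\dots,z_r$. In (ii), at
a point over $\xi$ the scheme $Y$ is regular and its subscheme $V(z_1,\dots,z_r)$ is regular of codimension $r$. Hence
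the $z_j$ remain part of a regular system of parameters.

In (iii), shrink $X$ around $\xi$ so that the monomial generates $\calI$ and, for each $J\subset\{1,\dots,r\}$,
including the empty set, the scheme $V(z_j:j\in J)$ is regular and irreducible. Its codimension is $|J|$. So at any
point the $z_j$ that vanish there are part of a regular system of parameters, and the point is good.
\end{proof}

A blow up supported on the bad locus changes nothing over the good points, so the new bad locus lies over the old one.
By (B2), a resolution of a quasi-excellent pair can therefore be built as a sequence of blow ups, each supported on the
current bad locus.

\subsection{The case of varieties}
The following classical results are the only resolution theorems we use.

\begin{theor}\label{varth}
(i) A reduced variety $X$ has an $X_\sing$-supported blow up which is regular.

(ii) Let $D$ be a reduced divisor on a regular variety $X$. There is a sequence of blow ups with regular centers, all
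lying over the set where $D$ is not snc, after which the preimage of $D$ has snc support.
\end{theor}

Part (i) is due to Hironaka, see \cite{Hir} or \cite{BM97}. Part (ii) is due to Szab\'o \cite{Sz} and Bierstone-Milman
\cite[\S12]{BM97}. See also \cite[\S3]{BM12}, or \cite[Proposition 6]{Kol} for a short deduction from the usual order
reduction theorem. Here snc is meant in the Zariski topology. The analog of (ii) for normal crossings, stated in
\cite[2.2.11]{Tem08}, fails for the Whitney umbrella, see \cite[\S1]{BM12}.

\begin{cor}\label{varcor}
If $X$ is a variety, then any pair $(X,\calI)$ has a resolution.
\end{cor}
\begin{proof}
After blowing up the bad locus, the good locus is schematically dense. So $X$ is reduced and $V(\calI)$ is nowhere
dense. Make $X$ regular by (i). Then $\calI$ is the product of an invertible ideal and an ideal $\calJ$ with $V(\calJ)$
of codimension at least two, and the points of $V(\calJ)$ are bad. Blow up $\calJ$ and apply (i) again. Now $X$ is
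regular and $\calI$ is invertible, and we apply (ii) to the reduction of $V(\calI)$.
\end{proof}

\subsection{Completion and patching}
In this section $A$ is a ring with an ideal $P$. For any $A$-scheme we denote the zero locus of $P$ by $V$.

\begin{defin}
Let $X$ be an $A$-scheme. A pair $(X,\calI)$ is {\em $P$-resolvable} if it is good outside $V$ and, for every
$V$-supported blow up $X'\to X$, the pair $(X',P\calI)$ has a resolution.
\end{defin}

This property depends only on $X$, $\calI$ and $P\calO_X$, and by (B2) it passes to $V$-supported blow ups. The factor
$P$ is there because completion can turn a bad point, such as the node of an irreducible plane curve, into a good one.
The next lemma shows that this cannot happen once $V$ is included in the divisor.

\begin{lem}\label{compllem}
Let $A$ be quasi-excellent with $P$-adic completion $\hatA$, let $X$ be of finite type over $A$, and set
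$\hatX=X\otimes_A\hatA$. Assume that $(X,\calI)$ is good outside $V$.

(i) The $V$-supported blow ups of $\hatX$ are the base changes of those of $X$, and have the same centers.

(ii) $\Sigma(\hatX,P\calI)$ and $\Sigma(X,P\calI)$ are the same subset of $V$.

(iii) $(X,\calI)$ is $P$-resolvable if and only if $(\hatX,\calI)$ is.
\end{lem}
\begin{proof}
Claim (i) follows from (B1), since $A/P^j=\hatA/P^j\hatA$ for all $j$. Claim (iii) follows by applying (i) and (ii) to
$X$ and to its $V$-supported blow ups. The morphism $\hatX\to X$ is regular, so by lemma \ref{badlem}(ii) it remains to
show that a point $\xi\in V$ which is good for $(\hatX,P\calI)$ is good for $(X,P\calI)$.

Consider the regular local homomorphism $O=\calO_{X,\xi}\to O'=\calO_{\hatX,\xi}$. By faithful flatness, $O$ is regular
and $P\calI O$ is invertible. Hence $PO=(\pi)$ and $P\calI O=(z)$, where $\pi$ divides $z$. Up to a unit, $z$ is a
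monomial in regular parameters $y_i$ of $O'$, and hence so are $\pi$ and each prime factor $p\in O$ of $z$. We claim
that the monomial $p$ has degree one.

If $p$ divides $\pi$, then $O'/(p)=O/(p)$ is a domain, and the claim follows. Otherwise $\pi$ is not a zero divisor on
$O/(p)$, nor on $O'/(p)$ by flatness. So no $y_i$ divides both $p$ and $\pi$, and the prime $\gtq\subset O'$ generated
by the $y_i$ dividing $p$ does not contain $\pi$. The ring $(O/(p))[\pi^{-1}]$ is regular because the pair is good
outside $V$. Since $O\to O'$ is regular, $O'_\gtq/(p)$ is regular too. Hence $p\notin\gtq^2$, as claimed.

Non-associated prime factors of $z$ stay non-associated in $O'$ by faithful flatness, so they correspond to distinct
$y_i$. They are thus linearly independent in the cotangent space of $O'$, and hence in that of $O$. Therefore $\xi$ is
good.
\end{proof}

\begin{lem}\label{patchlem}
Let $X$ be a quasi-excellent $A$-scheme with an open covering $X_1,\dots,X_n$. If each $(X_i,\calI)$ is $P$-resolvable,
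then so is $(X,\calI)$.
\end{lem}
\begin{proof}
Let $X'\to X$ be a $V$-supported blow up. Resolve $(X',P\calI)$ over $X_1$, and use (B3) to extend this resolution to a
blow up $X''\to X'$ supported on the closed set $\Sigma(X',P\calI)$. Then $(X'',P\calI)$ is good over $X_1$. Since
$X''$ is again a $V$-supported blow up of $X$, we can repeat this over $X_2$, and so on. Good points are never
modified, so after $n$ steps we have a resolution of $(X',P\calI)$.
\end{proof}

\section{Pairs over a power series ring}\label{powerch}
Throughout this section $k$ is a field, $R=k[[t_1,\dots,t_m]]$, $P$ is the ideal generated by $t_1,\dots,t_m$ in the
ring at hand, and $V$ is its zero locus. Given further variables $x=(x_1,\dots,x_n)$, we consider the rings
$$A_0=k[t,x]\ \subset\ A=R[x]\ \subset\ \hatA=k[x][[t]].$$
The first two are regular and quasi-excellent, and $\hatA$ is the $P$-adic completion of each of them. Jacobian
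matrices are taken with respect to all $m+n$ variables $(t,x)$. A {\em Jacobian minor} of $h=(h_1,\dots,h_e)$ is an
$e\times e$ minor of its Jacobian matrix.

\subsection{Two lemmas on Jacobian minors}

\begin{lem}\label{jaclem}
Let $\gtp\subset A$ be a prime, and let $h_1,\dots,h_e\in\gtp$ be part of a regular system of parameters of $A_\gtp$.
Then some Jacobian minor of $h$ is not in $\gtp$.
\end{lem}
\begin{proof}
The partial derivatives define a linear map $\gtp A_\gtp/\gtp^2A_\gtp\to\kappa(\gtp)^{m+n}$. It suffices to show that
it is injective, that is, of rank $\hgt(\gtp)$.

Set $\gtq=\gtp\cap R$ and $d=\dim(R/\gtq)$. After a $k$-linear change of $t$, the elements $t_1,\dots,t_d$ form a system
of parameters of $R/\gtq$. Then $R/\gtq$ is a finite extension of $R_0=k[[t_1,\dots,t_d]]$, generated by
$t_{d+1},\dots,t_m$. So the field $\kappa(\gtp)$ is generated over the fraction field $K$ of $R_0$ by
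$w=(t_{d+1},\dots,t_m,x)$. Since the characteristic is zero, the gradients of the polynomials in the kernel of
$K[w]\to\kappa(\gtp)$ span a $\kappa(\gtp)$-space of dimension
$$(m-d)+n-\trdeg_K\kappa(\gtp)=\hgt(\gtq)+n-\trdeg_{\kappa(\gtq)}\kappa(\gtp)=\hgt(\gtp).$$
After clearing denominators these polynomials lie in $R_0[w]\cap\gtp$, and the lemma follows.
\end{proof}

\begin{lem}\label{newtonlem}
Let $\delta$ be a Jacobian minor of $h\in\hatA^e$, and let $b\in P^2\hatA^e$. Then there is an automorphism $\sigma$ of
$\hatA$ such that $\sigma(P)=P$ and $\sigma(h)=h+\delta^2b$.
\end{lem}
\begin{proof}
Let $M$ be the submatrix of the Jacobian matrix with determinant $\delta$, and let $M^*$ be its adjugate. For
$u\in P^2\hatA^e$, let $\sigma_u$ be the continuous $k$-endomorphism of $\hatA$ that adds the vector $\delta M^*u$ to
the $e$ variables occurring in $M$ and fixes the other variables. It induces the identity on $\bigoplus_jP^j/P^{j+1}$,
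so it is an automorphism preserving $P$. By Taylor's formula,
$$\sigma_u(h)=h+\delta^2(u+Q(u)),$$
where $Q$ is a vector of power series over $\hatA$ with no terms of degree less than two. The map $u\mapsto b-Q(u)$ is
a contraction of the $P$-adically complete module $P^2\hatA^e$. Take $\sigma=\sigma_u$ for its fixed point $u$.
\end{proof}

\subsection{Algebraization of standard pairs}

\begin{defin}
A pair $(X,\calI)$ over $R$ is {\em standard} if it has a presentation $X=\Spec(A/\gta)$, $\calI=\gtb/\gta$, $A=R[x]$
with the following property. There are tuples $f=(f_1,\dots,f_c)$ and $z=(z_1,\dots,z_r)$ in $A$, a monomial $z^\nu$
and a Jacobian minor $\delta$ of $(f,z)$ such that
\begin{equation}\label{stdeq}
\gta=(f),\qquad\gtb=(f,z^\nu),\qquad(f,\delta)=(1)\qquad\text{on }\Spec(A)\setminus V.
\end{equation}
\end{defin}

Condition (\ref{stdeq}) implies that the pair is good outside $V$. Indeed, at a point of $X\setminus V$, the $f_i$ and
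those $z_j$ that vanish there have independent gradients. So they are part of a regular system of parameters of the
ambient scheme.

\begin{prop}\label{stdprop}
A standard pair is $P$-resolvable.
\end{prop}
\begin{proof}
We will find an $A_0$-scheme $W$ of finite type and a pair $(W,\calJ)$, good outside $V$, with an isomorphism
$W\otimes_{A_0}\hatA\simeq X\otimes_A\hatA$ that respects $P$ and matches $\calJ$ with $\calI$. This is enough, since
$(W,\calJ)$ is $P$-resolvable by corollary \ref{varcor}, and lemma \ref{compllem}(iii), applied over $A_0$ and then over
$A$, carries this property to $(X,\calI)$.

Step 1. {\sl Truncation of the equations.} Choose $l\ge1$ with $P^l\subset(f,\delta)$, so that
$P^{2l}\subset(f,\delta^2)$. Let $H=(F,G)$ be a tuple in $A_0$ congruent to $h=(f,z)$ modulo $P^{2l+2}$. Viewing tuples
as columns, we can write
$$H=(1+C)h+\delta^2b,\qquad C=\begin{pmatrix}C_1&0\\C_2&0\end{pmatrix},$$
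where the entries of $C$ and $b$ lie in $P^2$. The matrices $1+C$ and $1+C_1$ are invertible over $\hatA$. Applying
lemma \ref{newtonlem} to the vector $(1+C)^{-1}b$, we obtain an automorphism $\sigma$ with $H=(1+C)\sigma(h)$, that is,
$$F=(1+C_1)\sigma(f),\qquad G=\sigma(z)+C_2\sigma(f).$$
Hence $\sigma$ takes $(f)\hatA$ to $(F)\hatA$ and $(f,z^\nu)\hatA$ to $(F,G^\nu)\hatA$.

Step 2. {\sl Algebraization of the ideals.} Suppose that an ideal $\gtc\subset\hatA$ agrees outside $V$ with
$\gtd\hatA$, where $\gtd$ is an ideal of $A_0$. We claim that $\gtc=\gtc_0\hatA$ for an ideal $\gtc_0\subset A_0$ that
agrees with $\gtd$ outside $V$. Replacing $\gtd$ with $\bigcup_j(\gtd:P^j)$, we can assume that $(\gtd:P)=\gtd$. Then
$(\gtd\hatA:P)=\gtd\hatA$ by flatness, and so $P^j\gtd\hatA\subset\gtc\subset\gtd\hatA$ for some $j$. Since
$\gtd\hatA/P^j\gtd\hatA=\gtd/P^j\gtd$, we can take for $\gtc_0$ the preimage of $\gtc/P^j\gtd\hatA$ in $\gtd$.

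By Step 1, the claim applies to $\sigma(\gta\hatA)$ and $\sigma(\gtb\hatA)$. They are therefore generated by ideals
$\gta_0$ and $\gtb_0$ of $A_0$ that agree outside $V$ with $(F)$ and $(F,G^\nu)$, respectively.

Step 3. {\sl Construction of $W$.} Let $\Delta$ be the Jacobian minor of $H$ corresponding to $\delta$. Since
$F\equiv f$ and $\Delta\equiv\delta$ modulo $P^{l+1}$, we have $P^l\subset(F,\Delta)+P^{l+1}$ in $A_0$. By Nakayama's
lemma there is $\varepsilon\in1+PA_0$ with $\varepsilon P^l\subset(F,\Delta)$. Set
$$W=\Spec\big((A_0/\gta_0)[\varepsilon^{-1}]\big),\qquad\calJ=\gtb_0\calO_W.$$
The equalities (\ref{stdeq}) hold for $\gta_0,\gtb_0,F,G,\Delta$ on $\Spec(A_0[\varepsilon^{-1}])\setminus V$, so
$(W,\calJ)$ is good outside $V$. Finally, $\varepsilon$ is a unit of $\hatA$, hence
$W\otimes_{A_0}\hatA=\Spec(\hatA/\gta_0\hatA)$ and $\sigma$ induces the required isomorphism.
\end{proof}

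\subsection{Reduction to standard pairs}

\begin{prop}\label{localprop}
Let $X$ be of finite type over $R$, and let $(X,\calI)$ be good outside $V$. Then there is a $V$-supported blow up
$X'\to X$ such that $(X',P\calI)$ has no bad points.
\end{prop}
\begin{proof}
By (B2), it suffices to make the pair $P$-resolvable by a $V$-supported blow up.

Assume first that $X=\Spec(B)$, where $B=A/\gta$, and write $\calI=\gtb/\gta$. Let $\gtp$ be a point of $X\setminus V$.
Since $A$ is regular and $\gtp$ is good, there are tuples $f$ in $\gta$ and $z$ in $A$ such that $(f,z)$ is part of a
regular system of parameters of $A_\gtp$, and $\gta=(f)$, $\gtb=(f,z^\nu)$ in $A_\gtp$. By lemma \ref{jaclem}, $(f,z)$
has a Jacobian minor $\delta\notin\gtp$. Choose a multiple $g\notin\gtp$ of $\delta$ such that the two equalities hold
in $A[g^{-1}]$.

Finitely many such elements $g_1,\dots,g_s$ have no common zero on $X\setminus V$. So the ideal $J=(g_1,\dots,g_s)B$
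contains $t_1^l,\dots,t_m^l$ for some $l\ge1$. The blow up $\Bl_J(X)$ is $V$-supported and is covered by the charts
$\Spec(B[J/g])$ with $g\in\{g_1,\dots,g_s\}$. We claim that each chart is standard.

Fix $g$, together with its $f$, $z$, $\nu$ and $\delta$. Let $a_1,\dots,a_q$ be the list
$g_1,\dots,g_s,t_1^l,\dots,t_m^l$. Write $B[J/g]=A[y_1,\dots,y_q]/\gta'$ by sending $y_j$ to $a_j/g$, and set
$\gtb'=\gta'+\gtb A[y]$. The tuple
$$f'=(f,\ gy_1-a_1,\ \dots,\ gy_q-a_q)$$
lies in $\gta'$, and $\delta'=\pm g^q\delta$ is a Jacobian minor of $(f',z)$. The equalities
$$\gta'=(f'),\qquad\gtb'=(f',z^\nu),\qquad(f',\delta')=(1)$$
hold where $g$ is invertible, because $B[J/g][g^{-1}]=B[g^{-1}]$. They also hold outside $V(f')$, where all these
ideals are trivial. The remaining set $V(f',g)$ lies in $V(a_1,\dots,a_q)$, and hence in $V$. This proves the claim.
By proposition \ref{stdprop} and lemma \ref{patchlem}, the pair $(\Bl_J(X),\calI)$ is $P$-resolvable.

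In general, cover $X$ by finitely many affine opens $X_i$ and choose an ideal $J_i$ on each of them as above. Extend
these ideals to $X$ by (B3), and let $Y\to X$ be the blow up of their product. It is $V$-supported. Over $X_i$ it is a
$V$-supported blow up of $\Bl_{J_i}(X_i)$, and hence is $P$-resolvable. By lemma \ref{patchlem}, $(Y,\calI)$ is
$P$-resolvable.
\end{proof}

\section{Localization and main results}\label{mainch}

\begin{theorsect}\label{pairth}
If $X$ is a noetherian quasi-excellent $\bfQ$-scheme, then any pair $(X,\calI)$ has a resolution.
\end{theorsect}
\begin{proof}
Set $T=\Sigma(X,\calI)$. For a $T$-supported blow up $X'\to X$, the image $E$ of $\Sigma(X',\calI)$ in $X$ is a closed
subset of $T$. Choose $X'$ for which $E$ is minimal. Suppose that $E$ is not empty, and let $s$ be the generic point of
one of its irreducible components.

Let $A=\calO_{X,s}$, with maximal ideal $P$, and set $Y=X'\times_X\Spec(A)$. By the choice of $s$, the pair $(Y,\calI)$
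is good outside the closed fiber $V$. By lemma \ref{badlem}(ii), the same holds for $\hatY=Y\otimes_A\hatA$. Cohen's
structure theorem presents $\hatA$ as a quotient of a ring $k[[t_1,\dots,t_m]]$, with the $t_i$ generating $P\hatA$. So
proposition \ref{localprop} gives a $V$-supported blow up of $\hatY$ on which $P\calI$ has no bad points. By lemma
\ref{compllem}(i) it comes from a $V$-supported blow up $Y'\to Y$, and by part (ii) of that lemma $(Y',P\calI)$ has no
bad points. By lemma \ref{badlem}(i), neither has $(Y',\calI)$.

Use (B3) to extend $Y'\to Y$ to an $E$-supported blow up $X''\to X'$. Then $X''\to X$ is a $T$-supported blow up, and
$(X'',\calI)$ is good both over $X\setminus E$ and over $s$. This contradicts the minimality of $E$. Hence $E$ is
empty, and $X'\to X$ is a resolution.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
Schemes of finite type over a quasi-excellent scheme are quasi-excellent, so (i) implies (iii) by theorem \ref{pairth}.
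Taking $\calI=\calO_X$ shows that (iii) implies (ii). The implication from (ii) to (i) is Grothendieck's theorem
\cite[7.9.5]{EGA}, which is quoted in \cite{Tem08} as well.
\end{proof}

\begin{remsect}\label{defrem}
Our bad locus is the set $(X,Z)_{\rm ssing}$ of \cite{Tem08}, so the condition on the center of a resolution is exactly
semi-strictness. The preimage of $Z$ is monomial in the Zariski topology, while \cite{Tem08} asks for this only
\'etale-locally. The wording of \cite[2.2.6]{Tem08} also places the center in $X_\sing\cup Z_\sing$. At a bad point
outside that set, $X$ and $Z$ are regular and $Z$ is not a divisor, so any blow up making $Z$ a divisor must have the
point in its center. With this unavoidable exception, our centers satisfy that condition too.
\end{remsect}

\end{document}
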